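\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Polynomials with many stable primes]{Polynomials which are dynamically irreducible modulo a positive proportion of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the density of the primes modulo which all iterates of $f$ are irreducible, for every monic $f\in\Z[X]$ whose degree is a power of two. It is zero unless $f$ is a postcritically finite composition of quadratic polynomials, and in that case it is given by an explicit formula. For these polynomials this proves a conjecture and answers a question of J.~K\"onig. The main step applies in every composite degree and over every number field. It is a Hilbert irreducibility statement along backward orbits, which shows in particular that the density is zero for any indecomposable polynomial that becomes decomposable modulo one prime of good reduction. All results are unconditional.
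\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $K$ be a number field and let $f\in K[X]$ have degree $d\ge 2$. We write $f^{(n)}$ for the $n$-fold composition of $f$ with itself, with $f^{(0)}=X$, and call $f$ \emph{dynamically irreducible} if every $f^{(n)}$ is irreducible. A polynomial has \emph{good reduction} at a prime of $K$ if its coefficients are integral and its leading coefficient is a unit at that prime. A prime of good reduction is \emph{stable} for $f$ if the reduced polynomial is dynamically irreducible. We denote the set of stable primes by $\cP_f$.

This set is expected to be very small, see~\cite[Question~19.12]{Survey}, but it can have positive density, as it does for $X^2-2$. The basic problem is to identify the exceptions. Recall that $f$ is \emph{postcritically finite} if all its critical points have finite orbits. Part~(i) below is a conjecture of K\"onig~\cite[Conjecture~1.7]{Kon2}, and part~(ii) is~\cite[Question~1.3]{Kon1}.

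\begin{question}\label{q:main}
Suppose that $\cP_f$ has positive upper density.
\begin{enumerate}
\item[(i)] Is $f$ postcritically finite?
\item[(ii)] Is $f$ a composition of linear polynomials, monomials and Dickson polynomials?
\end{enumerate}
\end{question}

Ferraguti~\cite{Fer}, K\"onig, Neftin and Rosenberg~\cite{KNR}, and K\"onig~\cite{Kon1} deduce density zero from largeness assumptions on the Galois groups of the iterates. Other results replace these by assumptions on the critical points. M\'erai, Ostafe and Shparlinski~\cite{MOS} treat $f\in\Z[X]$ whose derivative is a square times a linear polynomial with a root of infinite orbit. Their estimate is improved in~\cite{OS}. Ostafe, Shparlinski and Tran~\cite{OST} go further, given a zero-free half-plane for Dirichlet $L$-functions, and allow several such roots in a single orbit. K\"onig~\cite{Kon2} obtains density zero when some critical point of infinite orbit has a ramification index divisible by a prime not dividing $d$, and settles~(i) in prime degree. None of these conditions holds for a polynomial of even degree $d\ge4$ whose critical points are simple and have disjoint infinite orbits. As far as we know, neither part of Question~\ref{q:main} has been answered for all monic integer polynomials of any composite degree.

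Here we answer both parts for all monic integer polynomials of degree $2^k$. The difficulty is to exclude that $f(X)-\beta$ has an unexpectedly small Galois group over $K(\beta)$ for all iterated preimages $\beta$ of $0$. Hilbert's irreducibility theorem says nothing about these points. We exclude it by combining
\begin{itemize}
\item an auxiliary polynomial construction on curves of growing degree,
\item an anti-concentration inequality in the monodromy groups of the iterates,
\item the growth of the local degrees of the preimages at one fixed prime.
\end{itemize}

\subsection{Main results}

Suppose first that $f=f_1\circ\dots\circ f_k$ with monic quadratic $f_j\in\Z[X]$. Put $f_{j+k}=f_j$, let $c_j$ be the critical point of $f_j$, and define
\begin{equation}\label{eq:aj}
a_1=-f_1(c_1),\qquad a_j=(f_1\circ\dots\circ f_j)(c_j),\quad j\ge2.
\end{equation}
The numbers $-a_1,a_2,a_3,\ldots$ form the orbits of the critical values of $f$. So there are finitely many of them exactly when $f$ is postcritically finite.

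\begin{theorem}\label{thm:class}
Let $f\in\Z[X]$ be monic of degree $2^k$, $k\ge1$. Then $\cP_f$ has density zero unless $f$ is a postcritically finite composition of monic quadratic polynomials in $\Z[X]$.

For such a composition, $\cP_f$ is finite if some product of an odd number of the $a_j$ is the square of a rational number. Otherwise $\cP_f$ has density
$$
[\Q(\sqrt{a_1},\sqrt{a_2},\ldots):\Q]^{-1}>0.
$$
\end{theorem}

Conjugating by $X+a$, we obtain the corresponding classification for the sequences $f^{(n)}(X)-a$ with any $a\in\Z$. The usual criterion for a quartic to be a composition of quadratics gives the following special case.

\begin{cor}\label{cor:quartic}
Let $f=X^4+aX^3+bX^2+cX+e\in\Z[X]$ with $a^3-4ab+8c\ne0$. Then $\cP_f$ has density zero.
\end{cor}

We derive Theorem~\ref{thm:class} from a result in arbitrary composite degree. A polynomial is \emph{decomposable} if it is a composition of two polynomials of degree at least two.

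\begin{theorem}\label{thm:HIT}
Let $K$ be a number field and let $f=g\circ h\circ\widetilde g$, where $g,h,\widetilde g\in K[X]$ are nonconstant and have good reduction at a prime $\fq$. Assume that every prime factor of $\deg f$ divides $\deg h$, that $h$ is indecomposable, and that its reduction modulo $\fq$ is decomposable over the algebraic closure of the residue field.
\begin{enumerate}
\item[(i)] If $f$ is dynamically irreducible, then for infinitely many $n$ the Galois group of $h(X)-\gamma$ over $K(\gamma)$, where $\gamma$ is a root of $f^{(n)}\circ g$, is primitive.
\item[(ii)] The set $\cP_f$ has density zero.
\end{enumerate}
\end{theorem}

Nothing is assumed here about critical points or their orbits. Part~(i) is in the spirit of the irreducibility theorem of Dvornicich and Zannier~\cite{DZ} for specialisations at roots of unity. Taking $g=\widetilde g=X$ we obtain:

\begin{cor}\label{cor:indec}
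If an indecomposable $f\in K[X]$ becomes decomposable modulo some prime of good reduction, then $\cP_f$ has density zero. In particular, this holds for every indecomposable Eisenstein polynomial of composite degree.
\end{cor}

\section{Preliminaries}

\subsection{Notation and conventions}

We write $\cT_n$ for the set of roots of $f^{(n)}$ in $\overline K$. Given a prime $\fq$ of $K$, we denote by $\cO\subset K$ its local ring, by $\pi$ a uniformiser, by $\Bbbk$ the residue field and by $p$ the residue characteristic. A bar over an element or a polynomial denotes reduction. We fix an embedding $\overline K\subset\overline{K_\fq}$ and let $v$ be the valuation with $v(\pi)=1$.

Let $\LL$ be an algebraic closure of the rational function field $K(t)$. We fix an extension $w$ to $\LL$ of the Gauss valuation $w(\sum c_it^i)=\min v(c_i)$.

The symbols $O$ and $\ll$ have their usual meaning. Implied constants may depend on $K$, $\fq$, $f$ and its given decomposition, but never on $n$. Galois groups carry their Haar probability measure.

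We write $\hgt$ for the absolute logarithmic Weil height. Since $\hgt(f(x))=d\hgt(x)+O(1)$, see~\cite[Theorem~3.11]{Silv}, the height is bounded on $\bigcup_n\cT_n$. We use Liouville's inequality in the form
\begin{equation}\label{eq:Liou}
\int_{\Gal(\overline K/K)}\max\{0,v(\sigma\theta)\}\,d\sigma\ll\hgt(\theta),\qquad \theta\in\overline K^{\,*}.
\end{equation}

\subsection{Decompositions of polynomials}

\begin{lemma}\label{lem:decomp}
\begin{enumerate}
\item[(i)] An indecomposable $h\in K[X]$ remains indecomposable over $\overline K$, and the Galois group of $h(X)-t$ over $K(t)$ is primitive.
\item[(ii)] A monic $f\in\Z[X]$ of degree at least two is a composition of monic polynomials in $\Z[X]$ which are indecomposable over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from~\cite{FM} and L\"uroth's theorem. For~(ii), let $f=g\circ h$ over $\Q$, normalised so that $h$ is monic and $h(0)=0$. Then $h$ divides $f-f(0)$, so $h\in\Z[X]$. The roots of the monic polynomial $g$ are values of $h$ at roots of $f$, so $g\in\Z[X]$ too. We conclude by induction.
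\end{proof}

\subsection{Stable primes and towers of fields}

K\"onig~\cite[Theorem~3.1]{Kon1} bounds the proportion of full cycles in a transitive permutation group. With the Chebotarev theorem his bound gives the following statement. If a tower $K=L_0\subsetneq\dots\subsetneq L_r$ cannot be refined and $e$ of its steps have composite degree, then the primes of $K$ inert in $L_r$ have density at most $2^{-e}$.

\begin{lemma}\label{lem:Konig}
Suppose that $\cP_f$ has positive upper density. Then $f$ is dynamically irreducible. Moreover, if $n$ is large, $\alpha\in\cT_{n+1}$ and
$$
K(f(\alpha))\subseteq L\subsetneq L'\subseteq K(\alpha)
$$
with no field strictly between $L$ and $L'$, then $[L':L]$ is prime.
\end{lemma}

\begin{proof}
One stable prime already gives dynamical irreducibility. So all points of $\cT_{n+1}$ are conjugate, and exceptions for infinitely many $n$ could be placed in a single tower of fields generated by iterated preimages of $0$. Stable primes are inert in this tower, so they would have density zero.
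\end{proof}

\subsection{Permutation groups with a full cycle}

If a permutation group contains a full cycle $\sigma$, then an invariant partition with parts of size $e$ consists of the orbits of the subgroup of order $e$ of $\langle\sigma\rangle$. We also recall from~\cite[Theorem~3]{GJones} that a primitive group of composite degree containing a full cycle is either $S_4$ or an almost simple group with $2$-transitive socle.

The next lemma is of the same kind as the results on large kernels in~\cite{BKN,KNR}. We prove the form that we need.

\begin{lemma}\label{lem:group}
Let $G$ be a finite permutation group containing a full cycle $\sigma$ and preserving a partition into $D$ fibres of composite size $m$. Assume that the stabiliser of a fibre is primitive on it, and that every prime factor of $D$ divides $m$. Let $N$ be the subgroup preserving every fibre. Then there is a divisor $c$ of $D$, bounded in terms of $m$, such that for each orbit $\Omega$ of $\sigma^{D/c}$ the elements of $N$ supported in $\Omega$ act $2$-transitively on every fibre in $\Omega$.
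\end{lemma}

\begin{proof}
For a fibre $B$, let $N^B$ be the image and $N_B$ the kernel of the action of $N$ on $B$. The group $N^B$ is normal in the primitive group induced on $B$, and contains the $m$-cycle induced by $\sigma^D$.

Suppose that this primitive group is almost simple, with socle $S$. Then $N^B$ and all its nontrivial normal subgroups contain $S$. Let $\Omega$ be the union of the fibres $B'$ with $N_{B'}=N_B$, and let $c$ be their number. Such sets form an invariant partition, so they are the orbits of $\sigma^{D/c}$. All the groups $N_{B'}$ have the same order. Hence for $B'\not\subset\Omega$ the group $N_{B'}$ acts nontrivially on $B$, and its image contains $S$. The intersection of these groups contains their iterated commutator, and $S$ is perfect. So the elements of $N$ supported in $\Omega$ induce at least $S$ on $B$.

To bound $c$, call two points equivalent if they have the same stabiliser in $N$. The classes form an invariant partition, with parts of size $e$, say. By $2$-transitivity a class meets a fibre in at most one point, so $\gcd(e,m)=1$. Since $e\mid Dm$, we get $e=1$. Thus the $cm$ points of $\Omega$ have distinct stabilisers in $N/N_B$, which embeds in $S_m$. This bounds $c$.

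In the remaining case $m=4$, $N^B=S_4$, and $D$ is a power of two. If $D\le2$ we take $c=D$. Otherwise we take $c=4$. The action on the three pairings of each fibre maps $N$ to $S_3^D$. Let $V$ be the intersection of the image with $A_3^D$. It contains the square of every element of the image, so it is nontrivial. Since $\sigma^D$ acts as a transposition on each triple of pairings, we can identify $A_3^D$ with $\F_3[X]/(X^D+1)$, where $X$ acts as conjugation by $\sigma$. Then $V$ is a nonzero ideal. Over $\F_3$ we have
$$
X^D+1=(X^{D/2}+X^{D/4}-1)(X^{D/2}-X^{D/4}-1),
$$
and both factors are irreducible because $3$ has order $D/2$ modulo $2D$. So $V$ contains one of them. The square of a preimage in $N$ acts as a $3$-cycle on each of $B$, $\sigma^{D/4}B$, $\sigma^{D/2}B$, and trivially elsewhere. Its conjugates under $N$ generate a group inducing $A_4$ on $B$. Conjugation by powers of $\sigma$ completes the proof.
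\end{proof}

\subsection{Sums of independent random variables}

We need a special case of the Kolmogorov--Rogozin inequality~\cite{Rog}.

\begin{lemma}\label{lem:KR}
Let $X_1,\ldots,X_r$ be independent integer-valued random variables, none of which takes any value with probability greater than $1-\varepsilon$. Then their sum takes each value with probability $O((\varepsilon r)^{-1/2})$, with an absolute implied constant.
\end{lemma}

\subsection{Local degrees of iterated preimages}\label{sec:local}

Here and in Section~\ref{sec:aux} we assume that $f$ has good reduction at $\fq$ and that
\begin{equation}\label{eq:hyp}
\#\cT_n=d^n,\qquad [K(\beta):K]\gg d^n\quad\text{for all } n\ge1,\ \beta\in\cT_n.
\end{equation}
In particular $v(\beta)\ge0$ for $\beta\in\cT_n$. Condition~\eqref{eq:hyp} holds for dynamically irreducible polynomials and survives finite extensions of $K$.

\begin{lemma}\label{lem:disc}
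Fix $\varepsilon>0$. A subset of $\cT_n$ in which all differences have valuation at least $\varepsilon$ has $O_\varepsilon((nd^n)^{1/2})$ elements.
\end{lemma}

\begin{proof}
By the chain rule, $(f^{(n)})'(\beta)$ has height $O(n)$ for $\beta\in\cT_n$, and it is nonzero. Thus~\eqref{eq:Liou} gives
$$
\sum_{\substack{\beta,\beta'\in\cT_n\\ \beta\ne\beta'}}v(\beta-\beta')=\sum_{\beta\in\cT_n}v\bigl((f^{(n)})'(\beta)\bigr)\ll nd^n.
$$
All terms on the left are nonnegative, and the result follows.
\end{proof}

Let $\rho_n$ be the proportion of $\beta\in\cT_n$ for which $K_\fq(\beta)\ne K_\fq(f(\beta))$.

\begin{lemma}\label{lem:diverge}
The series $\sum_n\rho_n$ diverges.
\end{lemma}

\begin{proof}
The mean of $\log[K_\fq(\beta):K_\fq]$ over $\cT_n$ is at most $(\rho_1+\dots+\rho_n)\log d$. If the series converges, then at least half of the points of each $\cT_n$ have degree over $K_\fq$ below a fixed bound. As $K_\fq$ has finitely many extensions of each degree, all these points lie in one finite extension of $K_\fq$. This field has a discrete valuation and finitely many residue classes, which contradicts Lemma~\ref{lem:disc}.
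\end{proof}

\subsection{Points on curves above iterated preimages}\label{sec:aux}

For a fixed curve, the following estimate is a weak form of the non-archimedean equidistribution of small points, see~\cite{CL}. We need the curve to grow with $n$, and so we give a direct proof. Put
\begin{equation}\label{eq:H}
H=\lfloor\exp(n^{4/5})\rfloor .
\end{equation}

\begin{lemma}\label{lem:aux}
Let $n$ be large. Let $\Phi\in\cO[t,Y]$ be irreducible in $K[t,Y]$, with
$$
\overline\Phi\ne0,\qquad 1\le M=\deg_Y\Phi\le H,\qquad \deg_t\Phi\le H.
$$
Let $\kappa$ be the number of its roots $y\in\LL$ with $w(y)>0$. Suppose that $\Phi(\beta,\eta)=0$, where $\beta\in\cT_n$, $\eta\in\overline K$ and $\hgt(\eta)\le H$. Then the proportion of the $K$-conjugates $\eta'$ of $\eta$ with $v(\eta')\ge1$ is $O(\kappa/M+1/H)$.
\end{lemma}

\begin{proof}
Put $T=H^3$, $V=(\kappa+1)T$ and $L=H^{10}$. Give the monomial $\pi^aY^b$ the weight $(\kappa+1)a+b$. Let $J$ be the ideal of $\cO[t,Y]$ generated by $\Phi$ and the monomials of weight at least $V$.

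We first count the classes modulo $J$ of the polynomials with $\deg_t<L$. By the Newton polygon, $\kappa$ is the order of $\overline\Phi$ at $Y=0$. Hence $\Phi=\delta(t)Y^\kappa-\Psi$, where $\delta\in\cO[t]$ has unit leading coefficient and degree at most $H$, and $\Psi$ is a combination of monomials of weight greater than $\kappa$ with coefficients in $\cO[t]$ of degree at most $H$.

Fix representatives in $\cO$ for $\Bbbk$, including $0$. We rewrite the terms $c(t)\pi^aY^b$ of a polynomial in order of increasing weight. If $b\ge\kappa$, we divide $c$ by $\delta$ with remainder and replace $\delta Y^\kappa$ by $\Psi$. In all cases we then replace the remaining coefficients by their representatives and carry the multiples of $\pi$. These operations create only terms of higher weight, and raise the degree in $t$ by at most $H$ for each weight. We arrive at a sum of terms $c_{ab}(t)\pi^aY^b$ with $a<T$ and $b<V$, whose coefficients are representatives, and with
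$$
\deg c_{ab}<L+VH\quad(b<\kappa),\qquad \deg c_{ab}<H\quad(b\ge\kappa).
$$
So there are at most $(\#\Bbbk)^E$ classes, where
$$
E=\kappa T(L+VH)+TVH=\kappa TL+V^2H\le(\kappa T+1)L.
$$

For $0\le l<L$ with base $d$ digits $l_i$, put $P_l(t)=\prod_if^{(i)}(t)^{l_i}$. This is a polynomial of degree $l$ in $\cO[t]$. By the pigeonhole principle, $J$ contains a nonzero polynomial
$$
R=\sum_{l<L}\sum_{b<M}r_{lb}P_l(t)Y^b,\qquad r_{lb}\in\Z,\quad |r_{lb}|\le(\#\Bbbk)^{E/(LM)}.
$$
The resultant of $R$ and $\Phi$ with respect to $Y$ is nonzero. Its degree is at most $2H^{11}$, which is less than $[K(\beta):K]$ by~\eqref{eq:hyp}. Hence $\theta=R(\beta,\eta)\ne0$.

The $O(\log L)$ numbers $f^{(i)}(\beta)$ occurring in $\theta$ have $i<n$, so they have bounded height. Each occurs to degree less than $d$. Therefore
$$
\hgt(\theta)\ll \frac{E}{LM}+\log(LM)+M\hgt(\eta)\ll \frac{\kappa T}{M}+H^2.
$$
On the other hand, a monomial of weight at least $V$ has $a+b\ge T$. So $v(\sigma\theta)\ge T$ whenever $v(\sigma\eta)\ge1$. We apply~\eqref{eq:Liou} and divide by $T$.
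\end{proof}

\section{Proof of Theorem~\ref{thm:HIT}}

\subsection{Frames}

Put $m=\deg h$. This number is composite, so (ii) follows from~(i) and Lemma~\ref{lem:Konig}.

Suppose that (i) fails. For each large $n$, choose a root $\gamma$ of $f^{(n)}\circ g$ and a nontrivial block system for the transitive Galois group of $h(X)-\gamma$ over $K(\gamma)$. Transport it to the other roots by $\Gal(\overline K/K)$. This gives a Galois-invariant partition of the roots of $f^{(n)}\circ g\circ h$ into parts of equal size.

We keep these partitions and replace $K$ by a finite extension, so that $\overline h$ is decomposable over $\Bbbk$. Then~\eqref{eq:hyp} holds, and $h$ is still indecomposable by Lemma~\ref{lem:decomp}. We will show that
\begin{equation}\label{eq:goal}
\rho_{n+1}\ll n^{-9/8},
\end{equation}
contradicting Lemma~\ref{lem:diverge}. The idea is to use the partitions to label the tree of preimages by integers, in a way which the local Galois group at $\fq$ must respect. The labels behave randomly, so the labelled tree has very few symmetries.

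Let $s$ be an integer, to be fixed in Lemma~\ref{lem:nonconst}, and put $W=f^{(s)}\circ g$. Let $z$ be an element of $\overline K$ or $\LL$ for which $W\circ h-z$ is separable. A \emph{frame over $z$} is a partition of the roots of $W\circ h-z$ into parts of a common size $b$, with $1<b<m$, such that each part lies in a fibre of $h$. For large $n$, our partitions provide a frame $x_z$ over each $z\in\cT_n$, and
\begin{equation}\label{eq:equiv}
\sigma x_z=x_{\sigma z},\qquad \sigma\in\Gal(\overline K/K).
\end{equation}

Call $z\in\LL$ \emph{generic} if $w(z)\ge0$ and $\overline z$ is transcendental over $\Bbbk$. Preimages of $t$ under polynomials with good reduction are generic. For generic $z$, let $Z_z\subset\Gal(\LL/K(z))$ be the decomposition group of $w$. It acts on the frames over $z$.

\subsection{The action of monodromy on frames}

For $i\ge1$, let $G_i$ be the Galois group of $f^{(i)}\circ W\circ h-t$ over $K(t)$. Inertia at $t=\infty$ provides a full cycle. So Lemma~\ref{lem:group} applies to $G_i$ and the fibres of $h$. Fix $s_0$ such that $d^{s_0}$ is divisible by every possible value of $c$ in that lemma. It does not depend on $i$ or $s$, and we take $s\ge s_0$.

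Each fibre $C$ of $f^{(s_0)}\circ g\circ h$ in the set of roots is then a union of sets $\Omega$ from Lemma~\ref{lem:group}. Let $U_C$ be the group of elements of $G_i$ which are supported in $C$ and preserve each fibre of $h$. It is $2$-transitive on each fibre of $h$ in $C$. For a root $z$ of $f^{(i)}-t$, put
$$
U_z=\prod_{C\subset(W\circ h)^{-1}(z)}U_C.
$$
This is a direct product of $d^{s-s_0}$ groups, and it is normal in the stabiliser of $z$.

\begin{lemma}\label{lem:nonconst}
If $s$ is large enough, then for all $i\ge1$, all roots $z$ of $f^{(i)}-t$ and all frames $x$ over $z$, the orbit $U_zx$ is not contained in $Z_zx$.
\end{lemma}

\begin{proof}
Let $b$ be the size of the parts of $x$, and suppose that $U_zx\subseteq Z_zx$.

\emph{Case 1: the derivative of $\overline h$ is nonzero.} Write $\overline h=h_1\circ h_2$ over $\Bbbk$, with $1<b'=\deg h_2<m$. Call two distinct roots $\alpha,\alpha'$ of $W\circ h-z$ \emph{linked} if $h(\alpha)=h(\alpha')$ and $h_2(\overline\alpha)=h_2(\overline{\alpha'})$. Since $z$ is generic, the points of a fibre of $h$ have distinct reductions. So each root is linked to exactly $b'-1$ others. The group $Z_z$ preserves this relation.

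The number of ordered linked pairs lying in a common part of a frame is therefore constant on $U_zx$. By $2$-transitivity, its mean over $U_zx$ is
$$
m\deg W\cdot\frac{(b-1)(b'-1)}{m-1}.
$$
As $m\deg W$ is coprime to $m-1$, we deduce that $m-1$ divides $(b-1)(b'-1)$. If $bb'\le m$, this is impossible because $0<(b-1)(b'-1)<m-1$. If $bb'>m$, put $e=m/b$ and $e'=m/b'$. Then $ee'<m$ and
$$
ee'(b-1)(b'-1)=(m-e)(m-e')\equiv(e-1)(e'-1)\pmod{m-1},
$$
which gives the same contradiction.

\emph{Case 2: the derivative of $\overline h$ is zero.} Now $p\mid m$. Let $\ell$ be a prime factor of $(m-1)/\gcd(m-1,b-1)$, so that $\ell\ne p$. If the partition induced by $x$ on one fibre of $h$ has an orbit of size $r$ under a $2$-transitive group, then a given pair of points shares a part in exactly $r(b-1)/(m-1)$ members of the orbit. Thus $\ell\mid r$. Applying this to each $U_C$, we see that $\ell^{d^{s-s_0}}$ divides $\#U_zx$. Since $Z_z$ normalises $U_z$, our assumption makes $Z_zx$ a union of $U_z$-orbits of equal size. Hence
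\begin{equation}\label{eq:divides}
\ell^{d^{s-s_0}}\mid\#Z_zx.
\end{equation}

Let $Z$ be the image of $Z_z$ in the Galois group of $f^{(s+1)}-z$ over $K(z)$. The action on frames factors through $Z$. Let $P$ be the wild inertia subgroup of $Z$. It is a normal $p$-subgroup, and the residue field of its fixed field is separable over $\Bbbk(\overline z)$, see~\cite[Chapter~II, \S9]{Neu}. For $j\le s$, the irreducible polynomial $\overline f^{(j)}(X)-\overline z$ is a polynomial in $X^{p^j}$. Its roots therefore have degree at least $p^j$ over any separable extension of $\Bbbk(\overline z)$. So $P$ has at most $(d/p)^j$ orbits on the roots of $f^{(j)}-z$.

Let $R$ be a Sylow $\ell$-subgroup of $Z$, and let $R_j\subseteq R$ be the subgroup fixing every root of $f^{(j)}-z$. Suppose that $\tau\in R_j$ fixes $f^{-1}(y)$ pointwise for one such root $y$, and let $u\in P$. Then $u^{-1}\tau u=\tau u'$ with $u'\in P$ fixing $y$. On $f^{-1}(y)$ the elements $u^{-1}\tau u$ and $u'$ induce the same permutation. Its order is a power of both $\ell$ and $p$, so it is trivial. Thus $\tau$ also fixes $f^{-1}(uy)$ pointwise. It follows that $[R_j:R_{j+1}]\le(d!)^{(d/p)^j}$. With~\eqref{eq:divides} this gives
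$$
2^{d^{s-s_0}}\le\#R\le(d!)^{(s+1)(d/p)^s},
$$
which is false for large $s$.
\end{proof}

From now on $s$ is fixed.

\subsection{Labels}

Number the $Z_t$-orbits of frames over $t$ by $1,\ldots,r$. The \emph{label} $\lambda(x)$ of a frame $x$ is the number of its orbit. We now approximate labels by algebraic functions.

Choose integers $u,u'$ for which the elements
$$
\xi(x)=\prod_{B\in x}\Bigl(u'-\prod_{\alpha\in B}(u-\alpha)\Bigr)
$$
are distinct for distinct frames $x$ over $t$. This is possible because they are distinct as polynomials in $u$ and $u'$. Put $\Xi=\prod_x(Y-\xi(x))\in K[t,Y]$. The algebra $K(t)[Y]/(\Xi)$ is a product of fields, and the extensions of the Gauss valuation to these fields correspond to the $Z_t$-orbits of frames. Weak approximation gives $E_1,\ldots,E_r\in K(t)[Y]$ with the following property. If we write $e_a(x)=E_a(z,\xi(x))$ for a frame $x$ over $z$, then for $z=t$ we have
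\begin{equation}\label{eq:idem}
w(e_a(x)-1)\ge2\quad\text{if } \lambda(x)=a,\qquad w(e_a(x))\ge2\quad\text{if }\lambda(x)\ne a.
\end{equation}

For generic $z$, the restriction of $w$ to $K(z)$ is the Gauss valuation in $z$. So some $K$-automorphism of $\LL$ preserves $w$ and sends $t$ to $z$. Consequently~\eqref{eq:idem} defines a label $\lambda(x)$ for every frame over a generic point $z$, and two frames over $z$ have the same label exactly when they lie in the same $Z_z$-orbit. In particular, $\lambda$ is nonconstant on each orbit $U_zx$ in Lemma~\ref{lem:nonconst}.

Next we specialise. By~\eqref{eq:idem}, the coefficients of the polynomials
$$
\prod_{x\text{ over }t}\bigl(Y-\pi^{-2}(e_a(x)^2-e_a(x))\bigr),\qquad 1\le a\le r,
$$
lie in $\Delta^{-1}\cO[t]$ for some $\Delta\in\cO[t]$ with $\overline\Delta\ne0$. By~\eqref{eq:hyp}, for large $n$ no point of $\cT_n$ is a zero of $\Delta$ or a pole of a coefficient of some $E_a$. Call $z\in\cT_n$ \emph{good} if $v(\Delta(z))\le1$. At a good point the specialised coefficients have valuation at least $-1$, and hence so do the roots. Thus $v(e_a(x_z)^2-e_a(x_z))\ge1$, that is,
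\begin{equation}\label{eq:good}
v(e_a(x_z))\ge1\quad\text{or}\quad v(e_a(x_z)-1)\ge1.
\end{equation}
A point which is not good satisfies $v(z-\zeta)>1/\deg\Delta$ for a root $\zeta$ of $\Delta$. By Lemma~\ref{lem:disc}, there are $O((nd^n)^{1/2})$ such points in $\cT_n$.

\subsection{Comparing two branches}

Let $n$ be large, and define integers $i$ and $j$ by
$$
d^i\le n^{3/4}<d^{i+1},\qquad j=\lceil 3v(p)\log n/\log p\rceil.
$$
Then $p^j=n^{O(1)}$, and every nonzero integer of absolute value at most $n^3$ has valuation at most $j$. Put
$$
\Lambda(x)=\sum_{a=1}^r a\,e_a(x)^{p^j}.
$$
If an element is congruent to $0$ or $1$ modulo $\pi$, then its $p^j$-th power satisfies the same congruence modulo $\pi^{j+1}$. So for frames over generic points we have
\begin{equation}\label{eq:Lambda}
w(\Lambda(x)-\lambda(x))\ge j+1.
\end{equation}
Likewise, for good $z$, it follows from~\eqref{eq:good} that $\Lambda(x_z)$ is congruent to a rational integer modulo $\pi^{j+1}$.

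For $\beta\in\cT_{n+1}$ define
$$
S(\beta)=\sum_{l=0}^2n^l\sum_{f^{(i+l)}(z)=\beta}\Lambda(x_z).
$$
A \emph{sibling pair} is an ordered pair of distinct $\beta,\beta'\in\cT_{n+1}$ with $f(\beta)=f(\beta')$. For such a pair put
$$
\eta(\beta,\beta')=\pi^{-j}\bigl(S(\beta)-S(\beta')\bigr).
$$
By~\eqref{eq:equiv}, both $S$ and $\eta$ commute with $\Gal(\overline K/K)$.

\begin{lemma}\label{lem:pairs}
The proportion of sibling pairs with $v(\eta(\beta,\beta'))\ge1$ is $O(n^{-9/8})$.
\end{lemma}

\begin{proof}
It is enough to treat one Galois orbit of pairs. Fix $(\beta,\beta')$ in it, and put $\beta_0=f(\beta)\in\cT_n$ and $\eta=\eta(\beta,\beta')$. We must bound the proportion of conjugates of $\eta$ with valuation at least $1$.

Extend $t\mapsto\beta_0$ to a place $\LL\to\overline K\cup\{\infty\}$ over $K$. Since all iterates of $f$ are separable, it identifies the iterated preimages of $t$ with those of $\beta_0$, and likewise the frames over them. Lift $\beta$, $\beta'$ and the frames $x_z$ in this way, and let $y\in\LL$ be given by the same formula as $\eta$. The place maps $y$ to $\eta$. Let $\Phi\in\cO[t,Y]$ be the minimal polynomial of $y$ over $K(t)$, scaled to be irreducible in $K[t,Y]$ and nonzero modulo $\pi$. Then $\Phi(\beta_0,\eta)=0$.

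We check the size conditions of Lemma~\ref{lem:aux}. The element $y$ lies in the splitting field of $f^{(i+3)}\circ W\circ h-t$, a polynomial of degree $O(n^{3/4})$. Hence
$$
M=\deg_Y\Phi\le\exp\bigl(O(n^{3/4}\log n)\bigr).
$$
The numbers $e_a(x_z)$ are values of fixed rational functions at points of bounded height, so $\hgt(\eta)\le n^{O(1)}$. The same argument applies to the function field height on $\LL$, normalised so that $t$ has height one. The height of $y$ is $(\deg_t\Phi)/M$, so $\deg_t\Phi\le Mn^{O(1)}$. All three quantities are below $H$ for large $n$. By Lemma~\ref{lem:aux}, it remains to prove that
\begin{equation}\label{eq:prob}
\kappa/M=\operatorname{Prob}\{\sigma\in\Gal(\LL/K(t)):\ w(\sigma y)>0\}\ll n^{-9/8}.
\end{equation}

We use the same letters for the lifted points and frames. For $l=0,1,2$ put
$$
\Sigma_l(\sigma)=\sum_{f^{(i+l)}(z)=\beta}\lambda(\sigma x_z)-\sum_{f^{(i+l)}(z)=\beta'}\lambda(\sigma x_z).
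$$
These are integers of size $O(n^{3/4})$. By~\eqref{eq:Lambda},
$$
\pi^j\sigma y\equiv\Sigma_0(\sigma)+n\Sigma_1(\sigma)+n^2\Sigma_2(\sigma)\pmod{\pi^{j+1}}.
$$
If $w(\sigma y)>0$, the integer on the right has valuation greater than $j$. It is therefore zero, and so $\Sigma_0(\sigma)=\Sigma_1(\sigma)=\Sigma_2(\sigma)=0$.

The function $\Sigma_l$ factors through $G_{i+l+1}$. Let $U$ be the product of the subgroups $U_z$ of $G_{i+l+1}$ over all roots $z$ of $f^{(i+l+1)}-t$. The product is direct, since the supports are disjoint. The group $U$ fixes the roots of $f^{(i+l+1)}\circ W-t$. For $l'<l$ it therefore fixes the roots of $f^{(i+l'+1)}\circ W\circ h-t$, which are polynomial images of them. Thus $\Sigma_{l'}$ is constant on every coset $U\sigma$.

For uniformly distributed $u\in U$, the label $\lambda(u\sigma x_z)$ depends only on the component of $u$ in $U_{\sigma z}$. Hence $\Sigma_l(u\sigma)$ is a sum of $2d^{i+l}$ independent random variables. By Lemma~\ref{lem:nonconst} none of them is constant, and each is defined on a group of order at most $(m\deg W)!$. So by Lemma~\ref{lem:KR}, the function $\Sigma_l$ vanishes on a proportion $O(d^{-i/2})$ of each coset $U\sigma$. Conditioning successively for $l=0,1,2$, we find that all three sums vanish with probability $O(d^{-3i/2})$. This proves~\eqref{eq:prob}.
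\end{proof}

\subsection{Concluding the proof}

Let $\beta\in\cT_{n+1}$ satisfy $K_\fq(\beta)\ne K_\fq(f(\beta))$. Then there is a sibling pair $(\beta,\tau\beta)$ with $\tau\in\Gal(\overline{K_\fq}/K_\fq)$. Suppose that all points $z$ occurring in $S(\beta)$ are good. This excludes only $O(nd^{n/2})$ values of $\beta$. Then $S(\beta)$ is congruent to a rational integer modulo $\pi^{j+1}$. Since $\tau$ preserves $v$, the number $S(\tau\beta)=\tau S(\beta)$ is congruent to the same integer. Thus $v(\eta(\beta,\tau\beta))\ge1$.

There are $(d-1)d^{n+1}$ sibling pairs, so Lemma~\ref{lem:pairs} gives
$$
\rho_{n+1}\ll n^{-9/8}+nd^{-n/2}.
$$
This proves~\eqref{eq:goal}, and the contradiction with Lemma~\ref{lem:diverge} establishes Theorem~\ref{thm:HIT}.

\section{Proof of Theorem~\ref{thm:class}}

\subsection{Finding a prime of decomposable reduction}\label{sec:Mink}

Suppose that $\cP_f$ has positive upper density. We first show that $f$ is a composition of monic quadratic polynomials in $\Z[X]$. If not, Lemma~\ref{lem:decomp} gives $f=g\circ h\circ\widetilde g$ with monic $g,h,\widetilde g\in\Z[X]$, where $h$ is indecomposable and its degree $m\ge4$ is a power of two.

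Fix a large $n$ and a root $\alpha$ of $f^{(n)}\circ g\circ h$, and put $\gamma=h(\alpha)$. By Lemma~\ref{lem:Konig}, the extension $\Q(\alpha)/\Q(\gamma)$ has degree $m$, and its minimal nontrivial subextensions are quadratic. One of them gives a Galois-invariant division of each fibre $h^{-1}(\gamma')$, with $\gamma'$ conjugate to $\gamma$, into two halves.

Let $\chi:\Gal(\overline\Q/\Q)\to\{\pm1\}$ be the sign of the action on the set of all halves. A Frobenius element at a stable prime permutes the halves in a single cycle of even length, so $\chi$ is nontrivial. Every quadratic field is ramified at some prime. So there is a prime $q$ and an element $\tau$ of an inertia group above $q$ with $\chi(\tau)=-1$.

A cycle of length $c$ of $\tau$ on the conjugates of $\gamma$ gives either two cycles of length $c$ or one cycle of length $2c$ on the halves. Since $\chi(\tau)=-1$, the second possibility occurs. Then $\tau^c$ interchanges the two halves of some fibre $h^{-1}(\gamma')$. Inertia acts trivially on residues, so
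$$
\overline h(X)-\overline{\gamma'}=u(X)^2,\qquad u\in\overline{\F}_q[X],\quad \deg u=m/2\ge2.
$$
Thus $\overline h$ is decomposable. By Theorem~\ref{thm:HIT}, the set $\cP_f$ has density zero, a contradiction.

\subsection{Compositions of quadratic polynomials}

The rest of the argument follows familiar lines, compare~\cite{JB,MOS}. Let $f=f_1\circ\dots\circ f_k$ with monic quadratic $f_j\in\Z[X]$. Put $F_0=X$ and $F_j=f_1\circ\dots\circ f_j$, and let $p$ be an odd prime.

Suppose that $F_{j-1}$ is irreducible over $\F_p$, with a root $\gamma$. Then $F_j$ is irreducible over $\F_p$ if and only if $\gamma-f_j(c_j)$ is a nonsquare in $\F_p(\gamma)$. This holds if and only if its norm, which is $a_j$, is a nonsquare in $\F_p$. Hence
\begin{equation}\label{eq:crit}
p\in\cP_f\quad\Longleftrightarrow\quad\Bigl(\frac{a_j}{p}\Bigr)=-1\ \text{ for all } j\ge1.
\end{equation}

If $r$ of the $a_j$ are independent modulo squares, then~\eqref{eq:crit} bounds the upper density of $\cP_f$ by $2^{-r}$. So if this density is positive, the $a_j$ are nonzero and lie in finitely many square classes. Moreover $f^{(3)}$ is then irreducible, hence separable, of degree at least $8$. Since $a_{j+3k}=f^{(3)}(a_j)$ for $j\ge2$, each such $a_j$ is the $x$-coordinate of a rational point on one of finitely many curves $cy^2=f^{(3)}(x)$ of genus at least $3$. By Faltings' theorem~\cite{Fal} there are finitely many values $a_j$. So $f$ is postcritically finite, which proves the first assertion of the theorem.

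Finally, let $f$ be postcritically finite, so that $L=\Q(\sqrt{a_1},\sqrt{a_2},\ldots)$ is a number field. If a product of an odd number of the $a_j$ is a square, then no odd prime satisfies~\eqref{eq:crit}. Otherwise, by Kummer theory, exactly one element of $\Gal(L/\Q)$ changes the sign of every $\sqrt{a_j}$. Up to finitely many exceptions, $\cP_f$ is the set of primes with this Frobenius element. It therefore has density $[L:\Q]^{-1}$, and the proof is complete.

\section{Comments}

The only special property of $\Q$ used above is that each of its quadratic extensions ramifies at a finite prime. So the same proof gives Theorem~\ref{thm:class} for monic polynomials over the ring of integers of any number field of odd narrow class number.

We do not settle Question~\ref{q:main} in general. Theorem~\ref{thm:HIT} needs a prime of decomposable reduction, and the argument of Section~\ref{sec:Mink} may fail to provide one for two reasons. If $f$ is not monic, the prime it finds can be a prime of bad reduction. If $\deg h$ has an odd prime factor, a minimal subextension of $\Q(\alpha)/\Q(\gamma)$ can be non-Galois of odd degree, and we see no reason for it to ramify.

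Our proof gives no rate of decay for the proportion of stable primes, in contrast with~\cite{MOS,OS,OST}. It also does not address whether $\cP_f$ is finite whenever it has density zero.

\end{document}
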